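# A short proof, and a correction, of Pinsky's free-boundary asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinsky classified the existence and growth of the free boundary for $Au''-Bu'=\Lambda u^p$, $0<p<1$, on $[R,\infty)$, with Neumann or Dirichlet data. We derive the classification from two integrations of the equation and one elementary barrier. Both boundary conditions are handled at once, and no lower solution is needed. Some cases of the original statements are false, as explicit solutions show. We prove the correct growth rates under the original hypotheses.

## 1. Introduction

Fix $0<p<1$, $R>0$, and continuous functions $A\approx1$, $B$ and $\Lambda>0$ on $[R,\infty)$. Here $f\lesssim g$ means $f\le Cg$ with $C$ depending only on $p$, $R$ and the coefficients, and $f\approx g$ means $f\lesssim g\lesssim f$. For $h>0$ consider
$$Au''-Bu'=\Lambda u^p,\qquad u\ge0,$$
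with either $u'(R)=-h$ (Neumann) or $u(R)=h$ (Dirichlet).

The *minimal solution* is $u=\lim u_n$, where $u_n$ solves the same problem on $[R,n]$ with $u_n(n)=0$. Its free boundary is at
$$r^*=\inf\{r:u(r)=0\}\in(R,\infty].$$
We write $r_N^*$ or $r_D^*$ according to the boundary condition. All growth rates are for $h\to\infty$.

### Previous results

The main results of Pinsky [P, Theorems 2–5] describe when $r^*$ is finite and how it grows. The central one, Theorem 3, concerns outward convection. Its hypothesis is

**(O)** $\Lambda\approx r^{-j}$, and either $m>-1$ and $B\approx r^m$, or $m=-1$ and $0\le B\lesssim 1/r$.

Put $\sigma=1-m-j$. For $\sigma>0$ that theorem asserts
$$r_D^*\approx h^{\frac{1-p}{\sigma}},\qquad 
r_N^*\approx\begin{cases}h^{\frac{1-p}{p\sigma}},& m+j\ge0,\\[2pt] h^{\frac{1-p}{p-m-j}},& m+j<0.\end{cases}\tag{P}$$
The proof uses upper and lower solutions $\theta c^{-\delta}(c-r)^l(\gamma+r^{-c^{-L}})$ and examines a seven-term inequality in five ranges of $r$. Inward convection takes two further constructions, one of them based on an auxiliary singular boundary value problem.

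I know of no other proof of this classification and no earlier correction. Related vanishing criteria and a priori bounds for decreasing solutions of Emden–Fowler type equations appear in [Kv, Ra, Ko].

### The statement needs a correction

Take $R=A=1$, $p=\frac12$, $B=1/r$ and $\Lambda=48r^2$, so that $m=-1$ and $j=-2$. For $c>1$, the function $u=(c^2-r^2)_+^4$ satisfies
$$u''-u'/r=48r^2\sqrt u,\qquad -u'(1)=8(c^2-1)^3 .$$
It is minimal, since it equals $u_n$ for $n\ge c$. Thus $r_N^*\approx h^{1/6}$, whereas (P) gives $h^{1/7}$. So (P) cannot be proved exactly as printed.

### What is new

1. A single short argument replaces all the constructions in the proofs of [P, Theorems 2–5].
2. It proves each growth rate of [P, Theorems 3–5] wherever that rate is true, and gives the correct rate elsewhere, with no added hypothesis. It also corrects [P, Theorem 2]. Section 5 gives the exact comparison.
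3. The minimal solution exists for all continuous coefficients (Appendix). This was expected in [P] and proved there under growth restrictions.

The non-radial applications in [P] are not treated here.

The ingredients are classical. Local barriers with exponent $2/(1-p)$ are standard for dead cores [D]. The functions $S$ and $M$ below are Feller's scale function and speed measure. Integrating the equation and using monotonicity is standard in Emden–Fowler theory; see for example the upper estimate recalled in [Ra]. The simplification comes from using the barrier only to bound $u$ at one interior point, and letting exact identities carry that bound to $R$. No result from the references is assumed.

## 2. Results

Set $b=B/A$, $\lambda=\Lambda/A$, and
$$\rho(r)=\exp\Big(-\int_R^r b\Big),\qquad S(r)=\int_R^r\frac1\rho,\qquad M(r)=\int_R^r\rho\lambda .$$

**Theorem A (outward convection).** *Assume (O) and $\sigma>0$. Then both radii are finite for every $h$, and*
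$$r_D^*\approx h^{\frac{1-p}{\sigma}},\qquad (r_N^*)^{\frac{p\sigma}{1-p}}\,M(r_N^*)\approx h.\tag{1}$$
*In particular, $r_N^*\approx h^{\frac{1-p}{p\sigma}}$ if $m>-1$ or $j>1$.*

Since $M$ is increasing, (1) always determines $r_N^*$ up to constant factors. For example, let $m=-1$ and $b=\beta/r$ with $\beta\ge0$. Then $M(c)\approx\int_R^c r^{-\beta-j}dr$, and (1) gives
$$r_N^*\approx\begin{cases}h^{\frac{1-p}{p\sigma}},&\beta+j>1,\\[2pt] (h/\log h)^{\frac{1-p}{p\sigma}},&\beta+j=1,\\[2pt] h^{\frac{1-p}{1+p-j-\beta(1-p)}},&\beta+j<1.\end{cases}$$
So no formula involving only $m,j,p$ can cover all cases.

**Theorem B (inward convection).** *In each of the following cases, both radii are finite for every $h$.*

*(a) If $-B\approx r^m$ with $m>-1$, and $r^{-K}\le\Lambda\le r^K$ for some $K$ and all large $r$, then*
$$r_N^*\approx r_D^*\approx(\log h)^{\frac1{1+m}}.$$

*(b) If $b=-\mu/r$ with $\mu>0$, and $\Lambda\approx1$, put $\gamma=\frac{1-p}{1+p+\mu(1-p)}$. Then*
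$$r_N^*\approx h^\gamma,\qquad r_D^*\approx\begin{cases}h^{\frac{1-p}2},&\mu<1,\\[2pt](h/\log h)^{\frac{1-p}2},&\mu=1,\\[2pt] h^\gamma,&\mu>1.\end{cases}$$

**Theorem C (existence of a free boundary).**

*(a) For any coefficients, both radii are finite for small $h$.*

*(b) If $\int_R^\infty S\,dM<\infty$, both radii are infinite for large $h$. This applies when $\sigma<0$, $\Lambda\lesssim r^{-j}$, and either $m>-1$ and $B\gtrsim r^m$, or $m=-1$ and $B\ge0$.*

*(c) If (O) holds with $\sigma=0$, both radii are finite for every $h$, and*
$$\log r_D^*\approx h^{1-p},\qquad \log r_N^*\approx h^{(1-p)/p}.$$

## 3. Two lemmas

Put $q=1/(1-p)$ and $Lu=u''-bu'=(\rho u')'/\rho$. The equation becomes $Lu=\lambda u^p$. We use the basic facts that $u_n\uparrow u$ and that $u$ is a nonnegative, nonincreasing $C^2$ solution; they are proved in the Appendix. Write
$$H=u(R),\qquad N=-u'(R).$$
Then $h=H$ in the Dirichlet problem and $h=N$ in the Neumann problem. It therefore suffices to estimate $H$ and $N$ in terms of $r^*$.

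**Lemma 1.** *We have $-u'\le N/\rho$. For every $a>R$,*
$$N\ge\int_R^a u^p\,dM,\qquad H\ge\int_R^a S\,u^p\,dM,\tag{2}$$
*with equality in both if $u(a)=0$.*

*Proof.* The equation gives
$$(\rho u')'=\rho\lambda u^p,\qquad (S\rho u'-u)'=S\rho\lambda u^p .$$
The functions $\rho u'$ and $S\rho u'-u$ equal $-N$ and $-H$ at $R$. Both are nonpositive at $a$. If $u(a)=0$, then $u'(a)=0$ and both vanish at $a$. Integrating gives all the claims. ∎

Since $u(a)\le u\le H$ on $[R,a]$, Lemma 1 gives
$$N\ge u(a)^pM(a),\tag{3}$$
and, if $c=r^*$ is finite,
$$N\le H^pM(c),\qquad H^{1-p}\le\int_R^cS\,dM.\tag{4}$$
By (4), $r^*\to\infty$ as $h\to\infty$ in both problems.

**Lemma 2.** *Let $R\le a<c<r^*$ and $T>0$. Suppose that $\phi\in C^2[a,c]$ decreases from $1$ to $0$ and satisfies $(\phi')^2+(L\phi)_+\le\lambda/T$. Then $u(a)^{1-p}\ge T/(2q)^2$.*

*Proof.* Suppose not. Put $k=2q$, so that $k>2$ and $k-2=kp$. Let $V=u(a)\phi^k$ on $[a,c]$ and $V=0$ beyond $c$. Then $V$ is $C^2$, and on $[a,c]$
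$$LV=k\,u(a)\,\phi^{k-2}\big[(k-1)(\phi')^2+\phi L\phi\big]\le \frac{k^2u(a)^{1-p}}{T}\,\lambda V^p\le\lambda V^p .$$
Beyond $c$ the inequality $LV\le\lambda V^p$ is trivial.

For $n>c$, the function $u_n-V$ is nonpositive at $a$ and at $n$. At a positive interior maximum we would have $0\ge L(u_n-V)\ge\lambda(u_n^p-V^p)>0$. Hence $u_n\le V$ on $[a,n]$. This gives $u(c)=0$, contradicting $c<r^*$. ∎

Take $a=c/2$ and $\phi=2-2r/c$. Then $(\phi')^2+(L\phi)_+=4/c^2+2b_+/c$, so
$$u(c/2)^{1-p}\gtrsim\min_{[c/2,c]}\frac{c^2\lambda}{1+cb_+}\qquad(2R\le c<r^*).\tag{5}$$
By continuity, (5) also holds at $c=r^*$ when $2R<r^*<\infty$.

## 4. Proofs of the theorems

### Proof of Theorem A

We first show that
$$S\rho\lambda\lesssim r^{\sigma-1}.\tag{6}$$
The function $g=r^{-m}/\rho$ satisfies $g'=(br^{-m}-mr^{-m-1})\,S'$. For large $r$ the bracket is bounded below by a positive constant; when $m=-1$ it equals $br+1$. Integrating gives $S\lesssim g$, and (6) follows. This uses only the lower bound on $B$ and the upper bound on $\Lambda$.

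Under (O) we have $1+cb\lesssim c^{1+m}$ on $[c/2,c]$, so (5) gives $u(c/2)^{1-p}\gtrsim c^\sigma$. Since $u\le H$, this forces $r^*<\infty$. Now let $h$ be large and put $c=r^*$. By (5), (4) and (6),
$$c^\sigma\lesssim u(c/2)^{1-p}\le H^{1-p}\lesssim\int_R^c r^{\sigma-1}dr\lesssim c^\sigma .$$
Thus $H\approx u(c/2)\approx c^{q\sigma}$, which is the Dirichlet assertion.

By (3) and (4),
$$u(c/2)^pM(c/2)\le N\le H^pM(c).$$
Since $\rho$ is nonincreasing and $\lambda(2r)\approx\lambda(r)$,
$$M(c)-M(c/2)=2\int_{c/4}^{c/2}\rho(2r)\lambda(2r)\,dr\lesssim M(c/2).$$
Hence $N\approx c^{pq\sigma}M(c)$, which is the Neumann assertion.

Finally, $M$ is bounded if $m>-1$, because then $-\log\rho(r)\approx r^{1+m}$ for large $r$. It is also bounded if $j>1$, because $\rho\le1$. ∎

### Proof of Theorem B

Here $b\le0$, so $\rho$ is nondecreasing. Let $\lambda_-$ and $\lambda_+$ be the minimum and maximum of $\lambda$ on $[R,c]$. For $c>4R$ put
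$$E_-(c)=\rho(c/4)\,(c^{1+p}\lambda_-)^q,\qquad E_+(c)=\rho(c)\,(c^{1+p}\lambda_+)^q.$$

For finite $c\le r^*$, (5) gives $u\gtrsim(c^2\lambda_-)^q$ on $[c/4,c/2]$. Keeping only this interval in (2), we obtain
$$N\gtrsim E_-(c),\qquad H\gtrsim S(c/4)\,E_-(c).\tag{7}$$

If $c=r^*$ is finite, integrating $-u'\le N/\rho$ up to $c$ gives $H\le NS(c)$ and $u(r)\le Nc/\rho(r)$. The equality in (2) then gives $N\le N^pc^{1+p}\rho(c)^{1-p}\lambda_+$. Therefore
$$N\le E_+(c),\qquad H\le S(c)\,E_+(c).\tag{8}$$

In case (a), for large $c$ we have $\log\rho(c)\approx c^{1+m}$ and $|\log\lambda_\pm|\lesssim\log c$. Hence $\log E_\pm(c)\approx c^{1+m}$ and $S(c/4)\approx S(c)\approx1$.

In case (b), $\rho=(r/R)^\mu$, so $E_\pm(c)\approx c^{1/\gamma}$. For large $c$, both $S(c/4)$ and $S(c)$ have order $c^{1-\mu}$, $\log c$ or $1$, according as $\mu<1$, $\mu=1$ or $\mu>1$.

In both cases $E_-(c)\to\infty$, so (7) forces $r^*<\infty$. For large $h$ and $c=r^*$, estimates (7) and (8) now give
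$$\text{(a)}\quad \log N\approx\log H\approx c^{1+m},\qquad\qquad \text{(b)}\quad N\approx c^{1/\gamma},\quad H\approx c^{1/\gamma}S(c).$$
Since $1/\gamma+1-\mu=2/(1-p)$, these are the stated rates. ∎

### Proof of Theorem C

(a) From (3) and $-u'\le N/\rho$ we get
$$H\le\big(N/M(2R)\big)^{1/p}+N\,S(2R).\tag{9}$$
So $H\to0$ as $h\to0$ in both problems. But if $r^*>2R$, then (5) with $c=2R$ gives $H\gtrsim1$. Hence $r^*\le 2R$ for small $h$.

(b) If $\int_R^\infty S\,dM<\infty$, then $M(\infty)<\infty$ as well, since $S$ is increasing. By (4), $H$ and $N$ are bounded by fixed constants whenever $r^*<\infty$. The second assertion follows from (6).

(c) Take $a=2R$ and $ea\le c<r^*$. Put $\ell=\log(c/a)\ge1$ and $\phi=\ell^{-1}\log(c/r)$. Then
$$(\phi')^2+(L\phi)_+\le\frac{2+rb}{\ell r^2}\lesssim\frac{r^{m-1}}{\ell}\approx\frac\lambda\ell .$$
Lemma 2 gives $\log(c/a)\lesssim u(a)^{1-p}$, so $r^*<\infty$. For large $h$, let $c\uparrow r^*$ and use (4) and (6):
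$$\log r^*\lesssim u(2R)^{1-p}\le H^{1-p}\lesssim\log r^* .$$
Here $m>-1$ or $j=2$, so $M$ is bounded. Thus (3) and (4) give $N\approx H^p$, and both rates follow. ∎

## 5. Comparison with the statements in [P]

The Neumann formula in (P) is (1) with $M(c)$ replaced by $c^{\max(0,-m-j)}$. These two quantities are comparable except in two situations:

- If $(m,j)=(-1,1)$ and $M(\infty)=\infty$, their ratio tends to infinity.
- If $m+j<0$ and $\rho\to0$, that is, $\int^\infty B=\infty$, their ratio tends to zero.

The full comparison is as follows.

| Statement in [P] | Status | Proved in |
|---|---|---|
| Theorem 1 (existence) | True, without growth restrictions | Appendix |
| Theorem 2, $\sigma<0$: no free boundary | True for large $h$, false for small $h$ | C(a), C(b) |
| Theorem 2, $\sigma=0$: free boundary for small $h$ | True | C(a) |
| Theorem 2, $\sigma=0$: none for large $h$ | False under (O); true if $\int^\infty S\,dM<\infty$ | C(b), C(c) |
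| Theorem 3, Dirichlet | True | A |
| Theorem 3(i), Neumann | True unless $(m,j)=(-1,1)$ and $M(\infty)=\infty$ | A |
| Theorem 3(ii), Neumann | True exactly when $\int^\infty B<\infty$ | A |
| Theorem 4 | True | B(a) |
| Theorem 5, Neumann | True | B(b) |
| Theorem 5, Dirichlet: $r_D^*\approx h^{(1-p)/2}$ | True exactly when $\mu<1$ | B(b) |

Section 1 gave a direct counterexample to Theorem 3(ii). Theorems 2 and 5 can also be tested without using Theorems A–C. In both examples below, $R=A=1$ and $p=\frac12$.

*Theorem 2.* Let $B=0$ and $\Lambda=12r^{-7/2}$. Then $u=r\,(1/r-1/c)_+^4$ is an exact solution for each $c>1$. Hence $r_D^*=(1-h^{1/4})^{-1}$ is finite for $h<1$, whereas [P, Theorem 2(i)] asserts that it is always infinite.

*Theorem 5.* Let $B=-2/r$ and $\Lambda=12$. This is $\Delta u=12\sqrt u$ outside the unit ball of $\mathbb R^3$. Comparison with a harmonic function gives $u\le h/r$ for the Dirichlet solution. So $u(a)\le a^4$ at $a=h^{1/5}$, for $h\ge1$. Since $(2a-r)_+^4$ is an upper solution on $[a,\infty)$, we get $r_D^*\le2h^{1/5}$. Theorems 5 and 6 of [P] assert the order $h^{1/4}$.

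## Appendix: existence and basic properties

For $n>2R$, minimize
$$\int_R^n\rho\Big(\frac{(w')^2}2+\frac{\lambda|w|^{1+p}}{1+p}\Big)dr-h\,w(R)$$
over $w\in W^{1,2}(R,n)$ with $w(n)=0$. In the Dirichlet case, add the constraint $w(R)=h$. The functional is continuous, coercive and strictly convex, and it does not increase when $w$ is replaced by $|w|$. Its minimizer is therefore the unique nonnegative solution $u_n\in C^2[R,n]$ of the truncated problem.

Since $\rho u_n'$ is nondecreasing and $u_n'(n)\le0$, the function $u_n$ is nonincreasing.

Next, $u_n\le u_{n+1}$. Otherwise $u_n-u_{n+1}$ has a positive maximum, either in the interior or, in the Neumann case, at $R$. There its first derivative vanishes and, by the equation, its second derivative is positive. This is impossible.

In the Dirichlet case $u_n\le h$. In the Neumann case, the derivation of (9) uses only the equation and monotonicity on $[R,2R]$. It therefore applies to $u_n$ and gives
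$$u_n\le (h/M(2R))^{1/p}+hS(2R).$$
So in both cases $u_n$ increases to a bounded, nonincreasing limit $u$. Finally, pass to the limit in
$$u_n(r)=u_n(R)+u_n'(R)S(r)+\int_R^r\big(S(r)-S(s)\big)\,u_n(s)^p\,dM(s).$$
This shows that $u_n'(R)$ converges and that $u$ is a $C^2$ solution with the required boundary condition. ∎
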